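\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\ex{{\rm ex}}
\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\renewcommand{\phi}{\varphi}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemm}[thrm]{Lemma}
\newtheorem{propo}[thrm]{Proposition}
\newtheorem{coro}[thrm]{Corollary}
\newtheorem{defi}[thrm]{Definition}
\newtheorem{question}{Question}

\begin{document}

\title{Tur\'an problems and quadrics:\\ expansions of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K_{s,t}^+$ be the triple system obtained by adding a separate new vertex to each edge of $K_{s,t}$. Kostochka, Mubayi and Verstra\"ete proved that
\[ \ex_3(n,K_{s,t}^+)=\Theta(n^{3-3/s}) \]
when $s\ge3$ and $t>(s-1)!$. We prove this for all $s\ge3$ and $t>2^{9s/4+3}$, and for $t\ge4.62^s$ when $s$ is large. For $s\ge4$, the upper and lower bounds in these ranges differ by an absolute constant factor. The construction also shows that $\ex_2(n,K_{s,t})=\Theta(n^{2-1/s})$ in the same ranges, which improves Bukh's condition $t>9^{s+o(s)}$ for graphs.
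\end{abstract}

\section{Introduction}

For an $r$-uniform hypergraph, or {\em $r$-graph}, $F$, the Tur\'an number $\ex_r(n,F)$ is the largest size of an $F$-free $r$-graph on $n$ vertices. The {\em expansion} $G^+$ of a graph $G$ is the $3$-graph formed by adding one new vertex to each edge of $G$, no new vertex being used twice. The survey~\cite{MV} describes the many extremal problems of this form.

Kostochka, Mubayi and Verstra\"ete~\cite{KMV} proved that $\ex_3(n,K_{s,t}^+)=O(n^{3-3/s})$ for all $t\ge s\ge3$. They obtained a matching lower bound for $t>(s-1)!$ from the triangles of the projective norm graphs of Alon, R\'onyai and Szab\'o~\cite{ARS}. Our main result extends this range and finds the dependence on $t$.

\begin{thrm}\label{main}
There are absolute constants $c>0$ and $s_0$ with the following property. Let $s\ge3$, and suppose that
\[ \text{\rm(i)}\quad t>2^{\lceil 9(s+1)/4\rceil} \qquad\text{or}\qquad \text{\rm(ii)}\quad s\ge s_0\ \text{ and }\ t\ge4.62^s. \]
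Then $\ex_3(n,K_{s,t}^+)=\Theta(n^{3-3/s})$. If also $s\ge4$, then for all sufficiently large $n$,
\[ c\,t^{3/s}n^{3-3/s}\le\ex_3(n,K_{s,t}^+)\le\tfrac16\,t^{3/s}n^{3-3/s}. \]
\end{thrm}

The threshold in (i) is at most $2^{9s/4+3}=O(4.76^s)$, and it is below $(s-1)!$ for every $s\ge15$. We do not reach the whole range $t\ge s$. As explained in Section~\ref{remarks}, doing so would settle the Zarankiewicz problem.

\subsection{Cliques in $K_{s,t}$-free graphs}

K\H ov\'ari, S\'os and Tur\'an~\cite{KST} proved $\ex_2(n,K_{s,t})=O(n^{2-1/s})$. The norm graphs of~\cite{KRS,ARS} show that this is sharp for $t>(s-1)!$. Bukh~\cite{Bukh2} showed that it is sharp for $t>9^s s^{4s^{2/3}}$, and to our knowledge this was the best range known for large $s$.

Let $\ex(n,K_r,G)$ be the largest number of copies of $K_r$ in a $G$-free graph on $n$ vertices. Alon and Shikhelman~\cite[Section 4]{AS} proved that for fixed $r\ge2$ and $t\ge s\ge r-1$,
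\begin{equation}\label{upper}
\ex(n,K_r,K_{s,t})\le\Bigl(\frac1{r!}+o(1)\Bigr)(t-1)^{\binom r2/s}\,n^{r-\binom r2/s}.
\end{equation}
They showed that the exponent of $n$ is sharp when $s\ge2r-2$ and $t>(s-1)!$. Ma, Yuan and Zhang~\cite{MYZ} showed that it is sharp for all sufficiently large $t$. Chen, Liu, Yang and Ye~\cite{CLYY}, building on~\cite{Bukh2}, obtained the threshold $27^{(1+o(1))s}$ for $\binom r2<(\frac16-o(1))s^2$, a range which includes triangles. We deduce Theorem~\ref{main} from the following result.

\begin{thrm}\label{cliques}
There are integers $\tau(s)$, for $s\ge2$, with
\[ \tau(s)\le2^{\lceil9(s+1)/4\rceil-1}\qquad\text{and}\qquad\tau(s)=O(4.619^s), \]
such that the following holds. If $2\le r\le s+1$ and $t>(r-1)\tau(s)$, then for all sufficiently large $n$,
\[ \ex(n,K_r,K_{s,t})\ge c_r\,t^{\binom r2/s}\,n^{r-\binom r2/s}, \]
where $c_r>0$ depends only on $r$.
\end{thrm}

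By \eqref{upper}, this bound is sharp up to the value of $c_r$. The case $r=2$ lowers the base $9$ in Bukh's theorem.

\begin{coro}
We have $\ex_2(n,K_{s,t})=\Theta(n^{2-1/s})$ if $s\ge2$ and $t>2^{9s/4+2}$, and also if $s$ is large and $t\ge4.62^s$.
\end{coro}

\subsection{Circuits}

Let $\bK$ be the algebraic closure of $\bF_5$. For integers $0\le u\le b$, let $\cV=\cV(b,u)$ be the space of polynomials on $\bK^b$ spanned by all monomials of degree at most two, together with all monomials of degree three in the first $u$ variables. Let $\nu(y)$ be the column vector of values of these monomials at $y\in\bK^b$.

Points $y_1,\dots,y_m$ are {\em independent} if $\nu(y_1),\dots,\nu(y_m)$ are linearly independent. A {\em circuit} is a minimal dependent set of points. The ordered circuits of size $m$ form a locally closed set $\Phi_m\subset(\bK^b)^m$. We write $\phi_m=\dim\Phi_m$, with $\dim\emptyset=-\infty$.

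\begin{defi}
The pair $(b,u)$ is {\em $s$-admissible} if $b>s$ and
\begin{align}
\phi_m&\le(m-1)(b-s)+s-1&&\text{for all }m\le s,\label{A1}\\
\phi_m&\le(m-1)b+m-s^2-1&&\text{for all }m>s.\label{A2}
\end{align}
Let $\tau(s)$ be the least value of $3^u2^{b-u}$ over all $s$-admissible pairs.
\end{defi}

The two estimates for $\tau(s)$ come from the next two propositions.

\begin{propo}\label{explicit}
If $s\ge2$ and $b=\lceil9(s+1)/4\rceil-1$, then $(b,0)$ is $s$-admissible.
\end{propo}

\begin{propo}\label{mixed}
If $s$ is sufficiently large, $b=\lceil2.0905s\rceil$ and $u=\lceil s/5\rceil$, then $(b,u)$ is $s$-admissible.
\end{propo}

The framework of our construction is due to Bukh~\cite{Bukh1,Bukh2}. In~\cite{Bukh2} the vertices are points of a random variety on which any $s$ points are independent, adjacency is the vanishing of a random polynomial, and B\'ezout's inequality bounds common neighborhoods. The idea of estimating the dimension of the set of circuits is also from~\cite{Bukh2}, where cubics are used throughout.

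Our improvement has three sources. First, we work mainly with quadrics, whose circuits correspond to totally isotropic subspaces. This correspondence is classical in the theory of self-associated point sets; see~\cite{EP}. Second, we allow the variety to contain small circuits and delete the points on them. Third, we use large circuits to exclude curves from common neighborhoods, which makes the additional high-degree equations of~\cite{Bukh2} unnecessary.

\section{Preliminaries}

{\bf Notation and terminology.} Throughout, $q$ is a power of $5$, and $\cV_q$ is the set of members of $\cV$ with coefficients in $\bF_q$. The {\em rank} of a set $S\subset\bK^b$ is the dimension of the span of $\nu(S)$. It equals the codimension in $\cV$ of the space of polynomials vanishing on $S$. Any two distinct points are independent, a circuit of size $m$ has rank $m-1$, and $\Phi_m$ is empty for $m>\dim\cV+1$. We write $x_+=\max\{x,0\}$.

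We use three standard facts about algebraic sets over $\bK$.

\begin{itemize}
\item[(F1)] If $T\subset\bK^a$ is a constructible set of dimension at most $d$, then $|T\cap\bF_q^a|=O(q^d)$, with a constant depending only on $T$. (Apply~\cite[Lemma 3]{Bukh2} to the projective closure of $T$.)
\item[(F2)] Let $\pi$ be a morphism defined on a constructible set $T$. Then $\pi(T)$ is constructible, and if all fibers have dimension at most $e$, then $\dim T\le\dim\pi(T)+e$. The points whose fiber has dimension at least $e$ form a constructible set of dimension at most $\dim T-e$.
\item[(F3)] A system of $b$ polynomials of degree at most $d$ in $b$ variables has at most $d^b$ isolated common zeros. This holds even if the zero set also has components of positive dimension~\cite[Example 12.3.1]{Fulton}.
\end{itemize}

\begin{lemm}\label{bezout}
Any $b$ members of $\cV(b,u)$ have at most $3^u2^{b-u}$ isolated common zeros in $\bK^b$.
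\end{lemm}

\begin{proof}
Suppose there are $L$ isolated common zeros. Choose $a\in\bK^b$ which differs from each of them in every coordinate. Substitute $a_i+\xi_i^2$ for the $i$th variable if $i\le u$, and $a_i+\xi_i^3$ if $i>u$. The resulting polynomials in $\xi$ have degree at most $6$. Each of the $L$ zeros has exactly $2^u3^{b-u}$ preimages, and these are isolated zeros of the new system because the substitution has finite fibers. By (F3), $L\,2^u3^{b-u}\le6^b$.
\end{proof}

The next lemma is the full-subgraph argument of~\cite{KMV}. For $r\ge3$, let $G^{(r)}$ be the $r$-graph formed by adding $r-2$ separate new vertices to each edge of $G$. Thus $G^{(3)}=G^+$.

\begin{lemm}\label{shadow}
For every graph $G$ and every $r\ge3$,
\[ \ex(n,K_r,G)\le\ex_r(n,G^{(r)})\le\ex(n,K_r,G)+O(n^{r-1}). \]
\end{lemm}

\begin{proof}
The $r$-cliques of a $G$-free graph form a $G^{(r)}$-free $r$-graph. This gives the first inequality.

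Now let $H$ be a $G^{(r)}$-free $r$-graph on $n$ vertices, and let $d=|V(G^{(r)})|$. While some $(r-1)$-set lies in at least one and at most $d$ edges, delete those edges. The remaining $r$-graph $H'$ has at least $|H|-d\binom n{r-1}$ edges. Each of them is an $r$-clique in the graph $\Gamma$ of pairs covered by $H'$, so it suffices to show that $\Gamma$ is $G$-free.

Suppose $G\subset\Gamma$, and expand the edges $xy$ of $G$ in turn. Let $W$ consist of $V(G)$ and the new vertices used so far, so that $|W|\le d$. Take $e\in H'$ containing $x$ and $y$. If $w\in(e\cap W)\setminus\{x,y\}$, then $e\setminus\{w\}$ lies in more than $d$ edges of $H'$, so we can exchange $w$ for a vertex outside $W$. Repeating this gives an edge meeting $W$ only in $\{x,y\}$. In this way we find $G^{(r)}\subset H'$, a contradiction.
\end{proof}

\section{Proofs of Propositions}

We first bound $\phi_m$ using only the monomials of degree at most two. Put
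\[ \psi(m,k)=k(b+1+m-k)-\frac{k(k+1)}2-1. \]

\begin{lemm}\label{quadric}
For all $b$, $u$ and $m$,
\[ \phi_m\le\max\bigl\{\psi(m,k):k\in\mathbb Z,\ 2\le k\le\min\{m/2,\,b+1\}\bigr\}. \]
\end{lemm}

\begin{proof}
Let $(y_1,\dots,y_m)$ be a circuit. Then $\sum c_i\nu(y_i)=0$ with every $c_i\ne0$. Let $M$ be the $(b+1)\times m$ matrix whose $i$th column is $\sqrt{c_i}\,(1,y_i)$. The entries of $MM^T$ are the sums $\sum c_if(y_i)$ for monomials $f$ of degree at most two, so $MM^T=0$.

Let $k$ be the rank of $M$. The row space of $M$ is contained in its own orthogonal complement, so $k\le m/2$. Also $k\le b+1$, and $k\ge2$ because the points are distinct. Write $M=LP$, where $L$ is $(b+1)\times k$, $P$ is $k\times m$, and both have rank $k$. Then $PP^T=0$.

At a matrix $P$ of rank $k$, the differential of $P\mapsto PP^T$ is $E\mapsto PE^T+EP^T$. Here $PE^T$ can be any $k\times k$ matrix and the characteristic is odd, so the differential maps onto the symmetric matrices. Hence the pairs $(L,P)$ of rank $k$ with $PP^T=0$ form a variety of dimension at most $k(b+1)+km-k(k+1)/2$.

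The group ${\rm GL}_k(\bK)\times\bK^*$ acts freely on these pairs by $(L,P)\mapsto(\lambda LA^{-1},AP)$. This action does not change the points $y_i$ recovered from the columns of $LP$. By (F2), the circuits with a given value of $k$ have dimension at most
\[ k(b+1)+km-\frac{k(k+1)}2-k^2-1=\psi(m,k).\qedhere \]
\end{proof}

\begin{lemm}\label{ranges}
Let $s\ge2$ and $b>2s$.
\begin{itemize}
\item[\rm(a)] If $m\le s$ and $m<4(b-2s-1)$, then \eqref{A1} holds for this $m$.
\item[\rm(b)] If $\ell$ is real, $1\le\ell\le b$ and $m\ge2\ell$, then
\[ (m-1)b+m-\phi_m\ge(\ell-1)(b+1-\ell/2)+2. \]
\end{itemize}
\end{lemm}

\begin{proof}
Let $2\le k\le\min\{m/2,b+1\}$.

(a) Since $k<b-s$, the quantity $\psi(m,k)-(m-1)(b-s)$ decreases in $m$. It is therefore at most
\[ \psi(2k,k)-(2k-1)(b-s)=s+(k-1)(2s+1-b+k/2). \]
This is less than $s$, because $k/2\le m/4<b-2s-1$. Now apply Lemma~\ref{quadric}.

(b) Define, for real arguments,
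\[ \gamma(m,k)=(m-1)b+m-\psi(m,k)=(m-k)(b+1-k)+\frac{k(k+1)}2-b+1. \]
For $k\le b+1$ this is nondecreasing in $m$. Moreover
\[ \gamma(2k,k)=(k-1)(b+1-k/2)+2 \]
is increasing for $k\le b+1$. So if $k\ge\ell$, then $\gamma(m,k)\ge\gamma(2k,k)\ge\gamma(2\ell,\ell)$.

If $k\le\ell$, then $\gamma(m,k)\ge\gamma(2\ell,k)\ge\gamma(2\ell,\ell)$. Indeed, the derivative of $\gamma(2\ell,k)$ in $k$ is $3k-2\ell-b-\frac12$, which is negative for $k\le\ell\le b$. Again Lemma~\ref{quadric} completes the proof.
\end{proof}

\noindent{\bf Proof of Proposition \ref{explicit}.} We have $b+1\ge9(s+1)/4$, so $b>2s$ and $4(b-2s-1)\ge s+1$. Thus \eqref{A1} follows from Lemma~\ref{ranges}(a). For $m>s$, Lemma~\ref{ranges}(b) with $\ell=(s+1)/2$ gives
\[ (m-1)b+m-\phi_m\ge\frac{s-1}2\cdot2(s+1)+2=s^2+1, \]
which is \eqref{A2}.\qed

\bigskip

This proposition is all that is needed for Theorem~\ref{main}(i). Proposition~\ref{mixed} also uses the cubic monomials.

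For $c\in(\bK^*)^m$, let $\langle a,a'\rangle=\sum_ic_i\,a(i)a'(i)$. This is a nondegenerate symmetric bilinear form on $\bK^m$. Write $aa'$ for the coordinatewise product of $a,a'\in\bK^m$. In the next two proofs we split a set of matrices into finitely many constructible pieces, according to certain ranks and the positions of certain bases. On each piece we add the dimensions of successive choices, as (F2) permits.

\begin{lemm}\label{cubic}
Fix $c\in(\bK^*)^m$. The $k\times m$ matrices whose rows $a_1,\dots,a_k$ satisfy $\langle a_i,a_{i'}a_{i''}\rangle=0$ for all $i,i',i''$ form a set of dimension at most $km/2+m^{3/2}+m$.
\end{lemm}

\begin{proof}
Let $h_j$ be the dimension of the span of the products $a_ia_{i'}$ with $i,i'\le j$, so that $0=h_0\le h_1\le\dots\le h_k$. Fix the largest $j$ with $h_j\le m/2$, and put $h=h_j$.

Consider the first $j$ rows, and let $w_1,\dots,w_m\in\bK^j$ be their columns. The matrices $w_iw_i^T$ span a space $U$ of dimension $h$. Choose $h$ columns which give a basis of $U$. They contribute dimension at most $jh\le jm/2$, and they determine $U$. Every other column lies in the variety $\Sigma=\{w\in\bK^j:ww^T\in U\}$.

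Let $d=\dim\Sigma$. Some $d$ coordinates are algebraically independent on a component of $\Sigma$. The $\binom{d+1}2$ quadratic monomials in these coordinates are then linearly independent functions on $\Sigma$. Each of them is a linear function of $ww^T\in U$, so $\binom{d+1}2\le h\le m/2$ and $d\le\sqrt m$. Hence the first $j$ rows contribute at most $jm/2+m^{3/2}$.

Row $j+1$, if it exists, contributes at most $m$. Each later row is orthogonal to the span of the products $a_ia_{i'}$ with $i,i'\le j+1$. That span has dimension greater than $m/2$, so each later row contributes at most $m/2$.
\end{proof}

\begin{lemm}\label{both}
For all $b$, $u$ and $m$,
\[ \phi_m\le\frac{bm}2+\frac12\Bigl(\frac m2-u\Bigr)_+^2+4m^{3/2}. \]
\end{lemm}

\begin{proof}
Let $(y_1,\dots,y_m)$ be a circuit, with $\sum c_i\nu(y_i)=0$ and $c\in(\bK^*)^m$. The choice of $c$ contributes at most $m$, so fix $c$. Let $a_1,\dots,a_b$ be the rows of the matrix with columns $y_1,\dots,y_m$. Then $\langle a_i,a_{i'}\rangle=0$ for all $i,i'$, so the row space has dimension at most $m/2$. Also $\langle a_i,a_{i'}a_{i''}\rangle=0$ whenever $i,i',i''\le u$.

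Let $k$ be the rank of the first $u$ rows, and put $e=m/2-k\ge0$. Apply Lemma~\ref{cubic} to $k$ of these rows which form a basis of their span. The other $u-k$ rows lie in this span. So the first $u$ rows contribute at most
\[ \frac{km}2+k(u-k)+m^{3/2}+m=\frac{um}2+e\Bigl(\frac m2-u\Bigr)-e^2+m^{3/2}+m. \]

Extend the basis to a basis of the whole row space by $d\le e$ of the last $b-u$ rows. The $i$th of these is orthogonal to the $k+i-1$ earlier basis vectors, so it contributes at most $m/2+e-i+1$. Each remaining row lies in the row space and contributes at most $m/2$. Since
\[ \sum_{i=1}^d(e-i+1)=de-\frac{d^2}2+\frac d2\le\frac{e^2}2+\frac m4, \]
the last $b-u$ rows contribute at most $(b-u)m/2+e^2/2+m/4$.

Adding the contributions gives at most $bm/2+e(m/2-u)-e^2/2+4m^{3/2}$. For $e\ge0$ we have $e(m/2-u)-e^2/2\le\frac12(m/2-u)_+^2$, and the lemma follows.
\end{proof}

\noindent{\bf Proof of Proposition \ref{mixed}.} Put $\varepsilon=0.00025$, so that $b/2\ge(1.045+\varepsilon)s$. There are four ranges of $m$.

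Suppose $m\le s/4$. Then $m<0.36s-4\le4(b-2s-1)$ for large $s$, and \eqref{A1} follows from Lemma~\ref{ranges}(a).

Suppose $s/4<m\le s$. Then $u\ge m/5$, so $\frac12(m/2-u)_+^2\le0.045ms$. By Lemma~\ref{both},
\[ \phi_m-(m-1)(b-s)\le m\Bigl(s-\frac b2\Bigr)+0.045ms+O(s^{3/2})\le-\frac{\varepsilon s^2}4+O(s^{3/2}). \]
This is negative for large $s$, so \eqref{A1} holds.

Suppose $m=xs$ with $1<x\le2$. By Lemma~\ref{both},
\[ (m-1)b+m-\phi_m\ge\Bigl[(1.045+\varepsilon)x-\frac12\Bigl(\frac x2-\frac15\Bigr)^2\Bigr]s^2-O(s^{3/2}). \]
The expression in square brackets increases on $[1,2]$ and equals $1+\varepsilon$ at $x=1$. So \eqref{A2} holds for large $s$.

Finally suppose $m>2s$. Lemma~\ref{ranges}(b) with $\ell=s$ gives
\[ (m-1)b+m-\phi_m\ge(s-1)(s+1)+2=s^2+1, \]
which is \eqref{A2}.\qed

\section{Proof of Theorem \ref{cliques}}

Proposition~\ref{explicit} gives $\tau(s)\le2^{\lceil9(s+1)/4\rceil-1}$. Proposition~\ref{mixed} gives, for large $s$,
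\[ \tau(s)\le3\bigl(2^{2.0905}(3/2)^{1/5}\bigr)^s\le3\cdot4.619^s. \]
For the rest of this section, fix $s\ge2$ and an $s$-admissible pair $(b,u)$ with $3^u2^{b-u}=\tau(s)$. The next lemma supplies the vertex set.

\begin{lemm}\label{vertices}
For every sufficiently large $q$ there is a set $X\subset\bF_q^b$ with $|X|\ge q^s/2$ such that:
\begin{itemize}
\item[\rm(a)] every set of at most $s$ points of $X$ is independent;
\item[\rm(b)] if $g_1,\dots,g_s\in\cV_q$ are chosen uniformly and independently, then the probability that they have more than $\tau(s)$ common zeros in $X$ is at most $q^{-s^2-1/2}$.
\end{itemize}
\end{lemm}

\begin{proof}
Put $z=b-s$ and $v=\dim\cV$. For $f=(f_1,\dots,f_z)\in\cV^z$, let $Y_f\subset\bK^b$ be the set of common zeros of the $f_i$. Let $B_f$ be the union of all circuits of size at most $s$ contained in $Y_f$, and put
\[ X_f=(Y_f\setminus B_f)\cap\bF_q^b. \]
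Every $X_f$ satisfies (a). We choose $f\in\cV_q^z$ uniformly at random and show that $X_f$ has the other two properties with probability $1-o(1)$.

\medskip
{\em The size of $X_f$.} The events $y\in Y_f$, for $y\in\bF_q^b$, have probability $q^{-z}$ and are pairwise independent. Thus $|Y_f\cap\bF_q^b|$ has mean $q^s$ and variance at most $q^s$. By Chebyshev's inequality it is at least $3q^s/4$ with probability $1-o(1)$.

A circuit of size $m$ has rank $m-1$. So for $m\le s$, the pairs $(f,P)\in\cV^z\times\Phi_m$ such that $f$ vanishes on $P$ form a set of dimension at most
\[ \phi_m+z(v-m+1)\le zv+s-1, \]
by \eqref{A1}. Project to $f$ and the first point of $P$, and take the union over $m\le s$. This shows that $\{(f,y):y\in B_f\}$ is a constructible set of dimension at most $zv+s-1$. It does not depend on $q$, so (F1) gives
\[ \mathbb E\,|B_f\cap\bF_q^b|=O(q^{s-1}). \]
By Markov's inequality, $|X_f|\ge q^s/2$ with probability $1-o(1)$.

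\medskip
{\em Curves of rank less than $s$.} We claim that every irreducible curve $C\subset Y_f$ of rank less than $s$ lies in $B_f$. Let $y\in C$. A polynomial vanishing on $C\setminus\{y\}$ vanishes on $C$, so $\nu(y)$ lies in the span of $\nu(C\setminus\{y\})$. A shortest expression of $\nu(y)$ as a combination of these vectors has at most $s-1$ terms. The corresponding points, together with $y$, form a circuit of size at most $s$ in $Y_f$. Hence $y\in B_f$.

\medskip
{\em Curves of rank at least $s$.} For $m>s$, let $I_m$ be the set of pairs $(F,P)\in\cV^b\times\Phi_m$ such that $F$ vanishes on $P$. Let $\cB_m$ be the set of $F\in\cV^b$ whose fiber in $I_m$ has dimension at least $m$. By (F2) and \eqref{A2},
\[ \dim\cB_m\le\phi_m+b(v-m+1)-m\le bv-s^2-1. \]
Let $\cB$ be the union of the sets $\cB_m$ for $s<m\le v+1$. By (F1), a uniformly random $F\in\cV_q^b$ lies in $\cB$ with probability $O(q^{-s^2-1})$.

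We claim that $F\in\cB$ whenever $F$ vanishes on an irreducible curve $C$ of rank at least $s$. Let the rank be $m-1$, so that $s<m\le v+1$. The independent $(m-1)$-tuples form a nonempty open subset of $C^{m-1}$. Since $C^m$ is irreducible, the $m$-tuples in which every $m-1$ entries are independent form a dense open subset of $C^m$. Each such tuple is dependent, and is therefore a circuit. So the fiber of $I_m$ over $F$ has dimension at least $m$, as claimed.

\medskip
{\em Common zeros.} Let $g=(g_1,\dots,g_s)\in\cV_q^s$, and suppose that $F=(f,g)\notin\cB$. Let $y\in X_f$ be a common zero of the $g_i$. If $y$ is not an isolated zero of $F$, then it lies on an irreducible curve $C\subset Y_f$ on which $F$ vanishes. The rank of $C$ is not less than $s$, since $y\notin B_f$. It is not at least $s$, since $F\notin\cB$. This contradiction shows that $y$ is isolated. By Lemma~\ref{bezout}, the $g_i$ have at most $\tau(s)$ common zeros in $X_f$.

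The average over $f$ of $\Pr_g[(f,g)\in\cB]$ is $O(q^{-s^2-1})$. By Markov's inequality, this probability is at most $q^{-s^2-1/2}$ for all but an $O(q^{-1/2})$ proportion of the choices of $f$. Thus $X_f$ satisfies (b) with probability $1-o(1)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{cliques}.} Fix $r$ and $t$ as in the theorem, and let $n\to\infty$. Let $q$ be the least power of $5$ with $q^s\ge2n$, and take $X$ from Lemma~\ref{vertices}. Let $V_1,\dots,V_r$ be disjoint copies of a subset of $X$ of size $n'=\lfloor n/r\rfloor$. Put
\[ j=\Bigl\lfloor\Bigl(\frac{t-1}{(r-1)\tau(s)}\Bigr)^{1/s}\Bigr\rfloor\ge1. \]
For $1\le i<l\le r$ and $1\le a\le j$, choose a square matrix $A_{ila}$ of order $\dim\cV$ over $\bF_q$, uniformly and independently. Put $A_{lia}=A_{ila}^T$. Define an $r$-partite graph $\Gamma$ by joining $x\in V_i$ to $y\in V_l$ when
\[ \nu(x)^TA_{ila}\,\nu(y)=0\quad\text{for some }a\le j. \]
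Add isolated vertices so that $\Gamma$ has $n$ vertices.

We first show that $\Gamma$ is $K_{s,t}$-free with probability $1-o(1)$. Fix an $s$-set $S\subset V_1\cup\dots\cup V_r$, a part $V_l$ disjoint from $S$, and a map $\alpha:S\to\{1,\dots,j\}$. To each $x\in S\cap V_i$ assign the polynomial
\[ g_x(y)=\nu(x)^TA_{il\alpha(x)}\,\nu(y). \]
Vertices of $S$ which use the same matrix lie in the same part. They are therefore distinct points of $X$, and their vectors $\nu(x)$ are linearly independent by Lemma~\ref{vertices}(a). Different matrices are independent. It follows that the $s$ polynomials $g_x$ are independent and uniform in $\cV_q$.

There are at most $n^srj^s=O(q^{s^2})$ choices of $(S,l,\alpha)$. By Lemma~\ref{vertices}(b), with probability $1-O(q^{-1/2})$ none of these systems has more than $\tau(s)$ common zeros in $X$. Every common neighbor of $S$ lies in one of the at most $r-1$ parts disjoint from $S$, and it solves the system for some $\alpha$. So every $s$-set has at most $(r-1)j^s\tau(s)\le t-1$ common neighbors.

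Next we count cliques. Each pair in $V_i\times V_l$ is an edge with probability
\[ p=1-(1-1/q)^j=(1+o(1))\,j/q. \]
For distinct pairs $(x,y)$ and $(x',y')$, the tensors $\nu(x)\otimes\nu(y)$ and $\nu(x')\otimes\nu(y')$ are linearly independent. Hence the edges between two given parts are pairwise independent. Different pairs of parts use independent matrices.

The number $T$ of $r$-cliques therefore has mean $\mu=(n')^rp^{\binom r2}$. Two transversals of the parts with exactly $i$ common vertices are both cliques with probability $p^{2\binom r2-\binom i2}$. Consequently
\[ \frac{{\rm Var}\,T}{\mu^2}\le\sum_{i=2}^r\binom ri(n')^{-i}p^{-\binom i2}=O\Bigl(\sum_{i=2}^rn^{-i+\binom i2/s}\Bigr)=o(1), \]
since $i\le s+1$ implies $\binom i2/s\le i/2$. So some outcome is $K_{s,t}$-free and has $T\ge(1-o(1))\mu$.

It remains to estimate $p$. We have $\tau(s)\le2^{9s/4+2}\le10^s$ and $(r-1)^{1/s}\le s^{1/s}<3/2$, so
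\[ j\ge\frac{(t/2)^{1/s}}{30}\ge\frac{t^{1/s}}{43}. \]
Also $q<5(2n)^{1/s}\le7.1\,n^{1/s}$. Hence $p\ge(t/n)^{1/s}/400$ for large $n$, and the theorem holds with $c_r=\frac12r^{-r}400^{-\binom r2}$.\qed

\section{Proof of Theorem \ref{main}}

\noindent{\bf Proof of Theorem \ref{main}.} Choose $s_0$ so that $2\tau(s)<4.62^s$ for all $s\ge s_0$. Then each of (i) and (ii) implies $t>2\tau(s)$. By Lemma~\ref{shadow} and the case $r=3$ of Theorem~\ref{cliques},
\[ \ex_3(n,K_{s,t}^+)\ge c_3\,t^{3/s}n^{3-3/s} \]
for large $n$. By Lemma~\ref{shadow} and \eqref{upper},
\[ \ex_3(n,K_{s,t}^+)\le\bigl(\tfrac16+o(1)\bigr)(t-1)^{3/s}n^{3-3/s}+O(n^2). \]
The right side is $O(n^{3-3/s})$ for $s\ge3$. For $s\ge4$ and large $n$, it is at most $\frac16t^{3/s}n^{3-3/s}$.\qed

\section{Concluding remarks}\label{remarks}

$\bullet$ The same deduction applies to every uniformity. By Theorem~\ref{cliques}, Lemma~\ref{shadow} and \eqref{upper},
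\[ \ex_r(n,K_{s,t}^{(r)})=\Theta\bigl(n^{r-\binom r2/s}\bigr) \]
whenever $r\ge3$, $s\ge\binom r2$ and $t>(r-1)\tau(s)$.

\medskip

\noindent$\bullet$ The natural strengthening of Theorem~\ref{main} remains open.

\begin{question}\label{full}
Is $\ex_3(n,K_{s,t}^+)=\Theta(n^{3-3/s})$ for all $t\ge s\ge4$?
\end{question}

A positive answer for a pair $(s,t)$ would give $\ex_2(n,K_{s,t})=\Theta(n^{2-1/s})$, which is not known even for $K_{4,4}$. To see this, let $\Gamma$ be a $K_{s,t}$-free graph on $n$ vertices with degrees $d_x$. Counting stars gives $\sum d_x^s=O(n^s)$. Every neighborhood is $K_{s-1,t}$-free, so $\Gamma$ has $O(\sum d_x^a)$ triangles, where $a=2-1/(s-1)$. With $\theta=(s-a)/(s-1)$, H\"older's inequality gives
\[ \sum d_x^a\le\Bigl(\sum d_x\Bigr)^\theta\Bigl(\sum d_x^s\Bigr)^{1-\theta}. \]
Since $\theta(2-1/s)+(1-\theta)s=3-3/s$, the graph can have $\Omega(n^{3-3/s})$ triangles only if it has $\Omega(n^{2-1/s})$ edges. Lemma~\ref{shadow} completes the deduction.

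\medskip

\noindent$\bullet$ We have no reason to think that the base $4.62$ is best possible for constructions of this type, and another space of polynomials may do better. The spaces $\cV(b,u)$, however, always give $\tau(s)>2^s$. A subexponential threshold, which would be the first step toward Question~\ref{full}, appears to need a different way of bounding common neighborhoods.

\begin{thebibliography}{99}

\bibitem{ARS} N. Alon, L. R\'onyai and T. Szab\'o, Norm-graphs: variations and applications, J. Combin. Theory Ser. B 76 (1999), 280--290.

\bibitem{AS} N. Alon and C. Shikhelman, Many $T$ copies in $H$-free graphs, J. Combin. Theory Ser. B 121 (2016), 146--172.

\bibitem{Bukh1} B. Bukh, Random algebraic construction of extremal graphs, Bull. London Math. Soc. 47 (2015), 939--945.

\bibitem{Bukh2} B. Bukh, Extremal graphs without exponentially small bicliques, Duke Math. J. 173 (2024); arXiv:2107.04167.

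\bibitem{CLYY} Q. Chen, H. Liu, Y. Yang and K. Ye, Random algebraic constructions for extremal and Ramsey problems, arXiv:2510.07997.

\bibitem{EP} D. Eisenbud and S. Popescu, The projective geometry of the Gale transform, J. Algebra 230 (2000), 127--173.

\bibitem{Fulton} W. Fulton, Intersection Theory, second edition, Springer, 1998.

\bibitem{KRS} J. Koll\'ar, L. R\'onyai and T. Szab\'o, Norm-graphs and bipartite Tur\'an numbers, Combinatorica 16 (1996), 399--406.

\bibitem{KMV} A. Kostochka, D. Mubayi and J. Verstra\"ete, Tur\'an problems and shadows III: expansions of graphs, SIAM J. Discrete Math. 29 (2015), 868--876.

\bibitem{KST} T. K\H ov\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, Colloq. Math. 3 (1954), 50--57.

\bibitem{MYZ} J. Ma, X. Yuan and M. Zhang, Some extremal results on complete degenerate hypergraphs, J. Combin. Theory Ser. A 154 (2018), 598--609.

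\bibitem{MV} D. Mubayi and J. Verstra\"ete, A survey of Tur\'an problems for expansions, in: Recent Trends in Combinatorics, Springer, 2016, 117--143.

\end{thebibliography}
\end{document}
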